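\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fs}{\mathbb F}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\scF}{\mathfrak F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Ultrametric Borel--Cantelli Laws]{Ultrametric Borel--Cantelli Laws:\\ a Necessary and Sufficient Condition}
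\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank, exactly which sequences in a split semisimple group over a local field of positive characteristic obey the Borel--Cantelli law for cusp excursions. We also give a capacity test which applies to arbitrary sequences. The proofs use a new $L^p$ inequality for Siegel transforms and the Kakeya maximal inequality.
\end{abstract}
\subjclass[2020]{37A17, 22E40, 11F72, 11H60, 42B25}
\keywords{Borel--Cantelli lemma, logarithm laws, Eisenstein series, positive characteristic}

\maketitle
\tableofcontents

\section{Introduction}

Sullivan's logarithm law \cite{Sul} describes how far a typical geodesic travels into the cusps of a hyperbolic manifold of finite volume. Kleinbock and Margulis \cite{KM} derived it from a Borel--Cantelli lemma for sequences of translations of a homogeneous space. Athreya, Ghosh and Prasad proved the following version of that lemma for a split semisimple group $G$ over a local field of positive characteristic and a lattice $\Gamma$ in $G$. The terms are explained below.

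\begin{theorem}[{\cite[Theorem 1.6]{AGP}}]\label{AGP}
Suppose that the sequence $\scF=\{f_n\}$ in $G$ satisfies
\begin{equation}\label{ED}
\sup_{m}\sum_{n}\|f_nf_m^{-1}\|^{-\beta}<\infty
\end{equation}
for every $\beta>0$. Then $\mathcal B(\Delta)$ is Borel--Cantelli for $\scF$ whenever $\Delta$ is a UDL function on $G/\Gamma$.
\end{theorem}

This hypothesis, called exponential divergence, comes from the decay of matrix coefficients. It excludes, for example, the integral points of a root subgroup. In this paper we replace it by a condition which is both necessary and sufficient. The condition involves only the action of $\scF$ on finitely many flag varieties.

\subsection{Notation and set-up}
Let $\fs$ be the field with $s$ elements, $k=\fs((X^{-1}))$, $O=\fs[[X^{-1}]]$ and $|X|=s$. Let $\mathbb G$ be a simply connected semisimple group split over $\fs$, and put $G=\mathbb G(k)$ and $K=\mathbb G(O)$. The norm in \eqref{ED} is taken in a fixed faithful representation. Let $\Gamma$ be any irreducible non-uniform lattice in $G$. We normalize Haar measure so that it induces a probability measure $\mu$ on $\Upsilon=G/\Gamma$. The symbols $\ll$ and $\asymp$ have their usual meaning.

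\begin{definition}
A family $\mathcal B$ of subsets of $\Upsilon$ is \emph{Borel--Cantelli for $\scF$} if, whenever $B_n\in\mathcal B$ and $\sum\mu(B_n)=\infty$, almost every $x$ satisfies $f_nx\in B_n$ for infinitely many $n$. A function $\Delta$ on $\Upsilon$ is \emph{UDL} if it is invariant under a compact open subgroup and, for some $\kappa>0$, we have $\mu\{\Delta\ge s^n\}\asymp s^{-\kappa n}$ for $n\ge0$. The family of sets $\{\Delta\geq s^n\}$ is denoted by $\mathcal B(\Delta)$.
\end{definition}

If $G\neq\SL_2(k)$, then $\Gamma$ is arithmetic (\cite[Chapter IX]{Mar}, \cite{Ven}, \cite{Rag}). That is, $G=\bbH(F_\Sigma)$ and $\Gamma$ is commensurable with the group of $\Sigma$-integral points of $\bbH$. Here $F$ is a global function field, $\Sigma$ is a finite set of places, $F_\Sigma=\prod_{v\in\Sigma}F_v$ with each $F_v$ identified with $k$, and $\bbH$ is a simply connected, absolutely almost simple, isotropic $F$-group which splits over each $F_v$. It need not split over $F$. A \emph{rational parabolic subgroup} is a group $P=\mathbb P(F_\Sigma)$ with $\mathbb P$ a parabolic $F$-subgroup of $\bbH$.

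If $G=\SL_2(k)$, the rational parabolic subgroups are $G$ and the Borel subgroups whose unipotent radical meets $\Gamma$ in a lattice. In both cases ``maximal'' means maximal proper.

For such a subgroup $R$, let $\nu$ be the $K$-invariant probability measure on $G/R$.

\begin{definition}
The sequence $\scF$ is \emph{wandering on $G/R$} if every non-empty open set $V\subset G/R$ contains Borel sets $V_1,V_2,\dots$ such that $\inf_n\nu(V_n)>0$ and the sets $f_n^{-1}V_n$ are pairwise disjoint.
\end{definition}

\subsection{Main Results}

\begin{theorem}\label{main}
For any sequence $\scF=\{f_n\}$ in $G$, the following are equivalent.
\begin{enumerate}
\item For every UDL function $\Delta$, the family $\mathcal B(\Delta)$ is Borel--Cantelli for $\scF$.
\item For every compact open subgroup $U$, the family of all $U$-invariant subsets of $\Upsilon$ is Borel--Cantelli for $\scF$.
\item $\scF$ is wandering on $G/R$ for every maximal rational parabolic subgroup $R$.
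\end{enumerate}
\end{theorem}

For a sequence which is not wandering, $\sum\mu(B_n)$ is the wrong quantity to test. We now describe the right one. Let $P$ be a rational parabolic subgroup, $N_P$ its unipotent radical and $\delta_P(g)=|\det(\operatorname{Ad}g|\operatorname{Lie}N_P)|$. Below, $Q$ always denotes a rational parabolic subgroup containing $P$. Put
\[
P^1=\{g\in P:\delta_Q(g)=1\text{ for all }Q\},\qquad \cH_P=G/P^1,\qquad\Gamma_P=\Gamma\cap P .
\]
The group $\Gamma_P$ is a lattice in $P^1$, so Haar measure on $G/\Gamma_P$ projects to an invariant Radon measure $\lambda_P$ on $\cH_P$. For a function $\phi$ on $\cH_P$, let $\phi_Q$ be the density with respect to $\lambda_Q$ of the image of $\phi\lambda_P$ in $\cH_Q$. Thus $\phi_P=\phi$, while $\cH_G$ is a point and $\phi_G=\int\phi$. The \emph{capacity} of a Borel set $S\subset\cH_P$ is
\[
\capa(S)=\sup\Big\{\int\phi\,d\lambda_P:\ \phi\ge0,\ \ \phi=0\text{ off }S,\ \ \phi_Q\le1\text{ for all }Q\ne G\Big\}.
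\]
Capacity is monotone, subadditive and at most $\lambda_P$. It equals $\lambda_P$ when $P$ is maximal.

Reduction theory (see \S\ref{facts}) gives $G=\bigcup_{j=1}^h\Omega A_j^-\Gamma$, where $\Omega$ is compact and $A_j^-$ is a discrete Weyl chamber in a minimal rational parabolic subgroup $P_j$. To a $U$-invariant set $B\subset\Upsilon$ we attach the sets
\[
B^{(j)}=\{gP_j^1:\ g\in U\Omega A_j^-,\ g\Gamma\in B\}\subset\cH_{P_j}.
\]

\begin{theorem}\label{test}
Let $U$ be a compact open subgroup. Let $f_n\in G$ and $U$-invariant sets $B_n\subset\Upsilon$ be arbitrary, and put
\[
c_N=\sum_{j=1}^h\capa\Big(\bigcup_{n\ge N}f_n^{-1}B_n^{(j)}\Big),\qquad c_\infty=\lim_{N\to\infty}c_N .
\]
Then
\[
\mu\{x: f_nx\in B_n\text{ for infinitely many }n\}\asymp\min(1,c_\infty),
\]
with constants independent of $\{f_n\}$ and $\{B_n\}$. If $c_1=\infty$, this measure equals $1$.
\end{theorem}

Both theorems depend on an estimate for the \emph{Siegel transform}
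\[
E_P\phi(g\Gamma)=\sum_{\gamma\in\Gamma/\Gamma_P}\phi(g\gamma P^1).
\]
By the definition of $\lambda_P$ we have $\int E_P\phi\,d\mu=\int\phi\,d\lambda_P$.

\begin{theorem}\label{rogers}
For every rational parabolic subgroup $P$ there is $p>1$ such that, for all Borel functions $\phi\geq0$ on $\cH_P$,
\[
\|E_P\phi\|_{L^p(\Upsilon)}\ll\sum_{P\subseteq Q\subseteq G}\|\phi_Q\|_{L^p(\cH_Q)} .
\]
\end{theorem}

\subsection{Remarks and Plan of the Paper}
Irreducibility of $\Gamma$ is also assumed in the mixing estimate on which \cite{AGP} relies. We take $\mathbb G$ simply connected to avoid a trivial obstruction. If $\Gamma$ and all the $f_n$ lay in a proper open subgroup of finite index, targets in one of its orbits could never be reached from another.

Theorem \ref{rogers} plays the part of Rogers' second moment formula \cite{Rog}. The use of such formulas for cusp excursions is due to Athreya and Margulis \cite{AM} and, through Eisenstein series, to Kelmer and Mohammadi \cite{KeMo}. In higher rank a Siegel transform need not be square integrable (see \cite{Pf} for real groups). We therefore cancel the poles of the Eisenstein series by difference operators, interpolate between $L^1$ and $L^2$, and then remove the difference operators in $L^p$. Other earlier work is discussed in \S\ref{survey}.

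We prove Theorem \ref{rogers} in \S\ref{sec-rogers}, and Theorems \ref{test} and \ref{main} in \S\ref{sec-main}. The latter needs a volume estimate, which we deduce in \S\ref{sec-volume} from Salvatore's Kakeya inequality \cite{Sal}. In \S\ref{sec-examples} we recover Theorem \ref{AGP} and give further examples.

\section{Moments of Siegel transforms}\label{sec-rogers}

\subsection{Standard facts}\label{facts}
Fix a minimal rational parabolic subgroup and a maximal $F$-split torus in it (a $k$-split torus if $G=\SL_2(k)$). Let $\Pi$ be the set of simple roots. Let $A$ be the group of elements $\theta(X)$, where $\theta$ is a cocharacter of the torus and $X$ is placed diagonally in $F_\Sigma$. We write $|\alpha(\theta(X))|=s^{\langle\alpha,\theta\rangle}$ and
\[
A^-=\{a\in A:|\alpha(a)|\le1\text{ for all }\alpha\in\Pi\}.
\]
A rational parabolic subgroup $P$ containing the minimal one is determined by the set $\Pi_P\subset\Pi$ of simple roots of its Levi subgroup. The group $\Lambda_P=P/P^1$ is free abelian of rank $|\Pi\setminus\Pi_P|$. The elements of $A$ central in the Levi subgroup map onto a subgroup of finite index in $\Lambda_P$.

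From reduction theory (\cite{Har}; \cite{Lub,Rag} for $\SL_2(k)$) we use three facts: $\Gamma_P$ is a lattice in $P^1$; the group $\Gamma\cap N_P$ is cocompact in $N_P$; and $G$ is a finite union of sets $\Omega A_j^-\Gamma$ as in the introduction.

We also use the Howe--Moore theorem \cite{HM}. Let $L$ be the group of $k$-points of a split simply connected semisimple group, and let $b_n\to\infty$ in every simple factor of $L$. Then, in any unitary representation, $b_n$ converges weakly to the projection onto the $L$-invariant vectors. Since $\Gamma$ is irreducible, the same theorem shows that $G$ is mixing on $\Upsilon$. In particular, unbounded subgroups are ergodic, and
\begin{equation}\label{mixing}
\mu\Big(\bigcup_{n\in J}f_n^{-1}B\Big)=1\quad\text{if $\mu(B)>0$ and $\{f_n:n\in J\}$ is unbounded.}
\end{equation}

The group $\Lambda_P$ acts on the right of $\cH_P$, and $\lambda_P(Sb)=\delta_P(b)\lambda_P(S)$. Put $\tau_b\phi(y)=\delta_P(b)^{-1}\phi(yb^{-1})$. These operators commute with each other and with $G$, and
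\begin{equation}\label{tau}
\|\tau_b\phi\|_p=\delta_P(b)^{1/p-1}\|\phi\|_p,\qquad(\tau_b\phi)_Q=\tau_b\phi_Q .
\end{equation}
Call $b\in\Lambda_P$ \emph{positive} if $\delta_P(b)>1$ and $\delta_Q(b)\ge1$ for all $Q\supseteq P$. Products of positive elements are positive.

\subsection{Cancelling the poles}
Until \S\ref{rankone} we assume $G\ne\SL_2(k)$. If $\Gamma'$ has finite index in $\Gamma$ and $E'_P$ is its Siegel transform, then for $\phi\ge0$ we have
\[
E'_P\phi(g\Gamma')\le E_P\phi(g\Gamma)\le\sum_{\gamma\in\Gamma/\Gamma'}E'_P\phi(g\gamma\Gamma').
\]
So Theorem \ref{rogers} depends only on the commensurability class of $\Gamma$. In proving it we may take $\Gamma=\bbH(F)\cap K^\Sigma$, with $K^\Sigma$ a compact open subgroup of the adelic points away from $\Sigma$. By strong approximation, $\Upsilon=K^\Sigma\backslash\bbH(\bbA)/\bbH(F)$. We write $C_c^\infty$ for locally constant functions of compact support.

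\begin{lemma}\label{poles}
Let $P\neq G$. There are finitely many $c_i\in\mathbb C^\times$ and positive $b_i\in\Lambda_P$ such that, for $1\le p\le2$ and $\phi\in C_c^\infty(\cH_P)$,
\[
\Big\|E_P\prod_i(1-c_i\tau_{b_i})\phi\Big\|_p\ll\|\phi\|_p .
\]
\end{lemma}

\begin{proof}
For $z\in\Hom(\Lambda_P,\mathbb C^\times)$ put $\phi^z(y)=\sum_{b\in\Lambda_P}\delta_P(b)^{1/2}z(b)\phi(yb)$. Let $\mathbb T$ be the torus of unitary $z$, with its Haar probability measure. Then $\phi=\int_{\mathbb T}\phi^{z_0z}dz$ for any $z_0$, and
\[
(\tau_b\phi)^z=\delta_P(b)^{-1/2}z(b)\phi^z,\qquad\|\phi\|_2^2\asymp\int_{\mathbb T}\|\phi^z\|_{L^2(K)}^2\,dz .
\]

We first check that $E_P\phi^z$ is an Eisenstein series in the usual adelic sense. Write $\mathbb P=\mathbb M\mathbb U$ for a Levi decomposition. The space $G/\Gamma_PN_P$ is one of the finitely many $G$-orbits in $K^\Sigma\backslash\bbH(\bbA)/\mathbb P(F)\mathbb U(\bbA)$. Extend $\phi^z$ by zero to the others. Along $\mathbb M(\bbA)/\mathbb M(F)$ this function is smooth and transforms under $\mathbb M(F_\Sigma)$ by a character. By finiteness of class numbers, such functions of a given level form a finite dimensional space, and they are bounded once the character is twisted to be unitary. Hence $\phi^z$ is a finite sum of sections induced from the discrete spectrum of $\mathbb M$, and it depends polynomially on $z$. The usual parameter space is a finite cover of ours.

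We can therefore use the following two results.
\begin{enumerate}
\item[(a)] The series $E_P\phi^z(x)$ converges absolutely when $|z|$ lies in a certain non-empty open set. It continues to a rational function of $z$, with a denominator independent of $x$ and with singularities along root hyperplanes \cite[Theorem 2.3]{BL}.
\item[(b)] It is regular on $\mathbb T$, and the wave packet $\int_{\mathbb T}E_P\phi^z\,dz$ has squared $L^2$ norm $\ll\int_{\mathbb T}\|\phi^z\|^2_{L^2(K)}dz$, uniformly in $\phi$. This is part of Langlands' spectral theorem (\cite{Mor}, \cite[VI.2.1]{MW}).
\end{enumerate}
By (a), the denominator can be taken to be a product of factors $1-cz(b)$, where $b\in\Lambda_P$ is a positive multiple of a positive coroot. Such a $b$ is positive in our sense, because every $\delta_Q$ is dominant and $\delta_P$ is strictly dominant for $P$.

The $G$-module $C_c^\infty(\cH_P)$ is parabolically induced from the cyclic module $\mathbb C[\Lambda_P]$. Parabolic induction preserves finite generation \cite[Variante 3.11]{BD}. A common denominator for a finite set of generators therefore serves for every $\phi$. In other words, there is one operator $\mathcal D=\prod(1-c_i\tau_{b_i})$ such that $E_P(\mathcal D\phi)^z(x)$ is a Laurent polynomial in $z$ for all $\phi$ and $x$. Taking $z_0$ in the region of convergence, we obtain
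\[
E_P\mathcal D\phi=\int_{\mathbb T}E_P(\mathcal D\phi)^{z_0z}\,dz=\int_{\mathbb T}E_P(\mathcal D\phi)^{z}\,dz .
\]
Now (b) gives the case $p=2$. The case $p=1$ is clear, and the Riesz--Thorin theorem gives the rest.
\end{proof}

\subsection{Passing to a larger parabolic subgroup}

\begin{lemma}\label{spread}
Let $b\in\Lambda_P$ satisfy $\delta_P(b)>1$. There are $Q\supsetneq P$, $C>0$ and $n_0\geq1$ such that, for every non-negative $\phi\in C_c^\infty(\cH_P)$,
\[
\big\|(E_P\tau_b^n\phi-CE_Q\tau_b^n\phi_Q)^+\big\|_1\to0
\]
as $n\to\infty$ through the multiples of $n_0$.
\end{lemma}

\begin{proof}
After passing to a power, we represent $b$ by an element of $A$ central in the Levi subgroup of $P$. Some $\alpha\in\Pi\setminus\Pi_P$ has $|\alpha(b)|>1$. Define $Q$ by $\Pi_Q=\Pi_P\cup\{\alpha\}$. Let $L$ be the group of $F_\Sigma$-points of the $F$-almost simple factor of the Levi subgroup of $Q$ which has $\alpha$ as a root. Then $Q=LP$.

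After passing to a further power, $b=zb'$ with $z\in A$ central in the Levi subgroup of $Q$ and $b'\in A\cap L$. The powers of $b'$ are unbounded in every simple factor of $L$, since $b'$ comes from a non-trivial cocharacter defined over $F$. Conjugation by $b'$ contracts the unipotent subgroup $N^-$ of $L$ opposite to $L\cap P$.

The set $LP^1$ is a subgroup of $Q^1$, because $LN_Q$ is normal in $Q$. It is open because it contains $N^-P^1$. It has finite index, because $Q^1=L(P\cap Q^1)$ and $b'\in L$ is non-trivial in the infinite cyclic group $(P\cap Q^1)/P^1$.

Let $Y=Q^1/\Gamma_Q$, with invariant probability measure $dy$. Let $\sigma_0$ be the invariant probability measure on $P^1/\Gamma_P\subset Y$, and let $\sigma_n$ be its translate by $b'^n$. We apply Margulis' thickening argument. The average of $\sigma_0$ over a compact open subgroup of $N^-$ has a density $\psi\in L^1(Y)$. Since $b'$ contracts $N^-$, for $f\in C_c^\infty(Y)$ and large $n$ we have
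\[
\int f\,d\sigma_n=\int f(b'^ny)\psi(y)\,dy .
\]
Approximate $\psi$ by bounded functions and apply the Howe--Moore theorem. We find that $\sigma_n$ converges weakly to an $L$-invariant probability measure $\sigma_\infty$, whose density is the conditional expectation of $\psi$ on the $L$-invariant sets. Every $\sigma_n$ is $P^1$-invariant, so $\sigma_\infty$ is $LP^1$-invariant. This group has finitely many orbits in $Y$, all open, and hence $\sigma_\infty\le C\,dy$ for some $C$.

By linearity we may assume that $\phi\lambda_P$ is the invariant probability measure on a single orbit $UgP^1$ of a compact open subgroup $U$. For an $N_Q$-invariant measure $\sigma$ on $Y\subset G/\Gamma_Q$, put
\[
[\sigma]_n=\int_U(ugz^n)_*\sigma\,du ,
\]
where $du$ has mass one. The images of $[\sigma_n]_n$ and $[dy]_n$ in $\Upsilon$ have densities $E_P\tau_b^n\phi$ and $E_Q\tau_b^n\phi_Q$. So it suffices to show that $[\sigma_n-\sigma_\infty]_n\to0$ in total variation.

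These measures have right $N_Q$-invariant densities, so their total variation can be computed on $G/\Gamma_QN_Q$. There $[\sigma]_n$ is the right translate of $[\sigma]_0$ by $z^n$, because $z$ is central in $Q/N_Q$. Finally, the $U$-invariant probability measures $[\sigma_n]_0$ converge to $[\sigma_\infty]_0$ on each of the countably many $U$-orbits. By Scheff\'e's lemma they converge in total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rogers} for $G\ne\SL_2(k)$]
We show by descending induction on $P$ that the inequality holds for all $p>1$ close enough to $1$. The case $P=G$ is trivial. Let $P\ne G$, and suppose first that $0\le\phi\in C_c^\infty(\cH_P)$.

With $c_i,b_i$ as in Lemma \ref{poles}, put $T_i=c_i\tau_{b_i}$ if $|c_i|\le1$, and $T_i=(c_i\tau_{b_i})^{-1}$ otherwise. By \eqref{tau}, every $T_i$ has norm less than $1$ on $L^p$ when $p>1$ is close to $1$. The operator $1-T_i$ differs from $1-c_i\tau_{b_i}$ by an invertible factor, and $1-T_i^n=(1-T_i)(1+\dots+T_i^{n-1})$. So Lemma \ref{poles} gives
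\[
\Big\|E_P\prod_i(1-T_i^n)\phi\Big\|_p\ll\|\phi\|_p\qquad\text{uniformly in }n.
\]

Expand the product. One term is $E_P\phi$. A term which involves some $i$ with $|c_i|\ne1$ tends to $0$ in $L^1$. Each remaining term has absolute value $E_P\tau_b^n\phi$, where $b$ is a product of some of the $b_i$ and is therefore positive. By Lemma \ref{spread}, this term is at most $CE_Q\tau_b^n\phi_Q$ plus a function tending to $0$ in $L^1$, for some $Q\supsetneq P$. The inductive hypothesis, \eqref{tau} and the positivity of $b$ give
\[
\|E_Q\tau_b^n\phi_Q\|_p\ll\sum_{Q'\supseteq Q}\|\tau_b^n\phi_{Q'}\|_p\le\sum_{Q'\supseteq Q}\|\phi_{Q'}\|_p .
\]
Thus, along the multiples of a fixed integer, $E_P\phi\le\Phi_n+r_n$, where $\|\Phi_n\|_p\ll\sum_Q\|\phi_Q\|_p$ and $\|r_n\|_1\to0$. Pass to a subsequence on which $r_n\to0$ almost everywhere and apply Fatou's lemma. This proves the inequality for $\phi$.

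If $\phi\geq 0$ is bounded with compact support, its averages over shrinking compact open subgroups lie in $C_c^\infty$ and converge to $\phi$ in $L^1$. Averaging does not increase any $\|\phi_Q\|_p$, so Fatou's lemma applies again. Monotone convergence gives the general case.
\end{proof}

\subsection{The group $\SL_2(k)$}\label{rankone}
Here the classical argument with disjoint horoballs gives Theorem \ref{rogers} with $p=2$, for every lattice. Let $P$ be the stabilizer of the line $ke_1$. View $\phi$ as an $O^\times$-invariant function on $k^2\setminus\{0\}$, and write $\gamma e_1=(a,c)$ for $\gamma\in\Gamma\setminus\Gamma_P$.

Multiplying $\gamma$ on the left by $\Gamma_N=\Gamma\cap N_P$, we can arrange $|a|\ll|c|$. Then $\gamma u\gamma^{-1}=1+O(|c|^2)$ for a fixed $u\ne1$ in $\Gamma_N$, so discreteness gives $|c|\gg1$. Applied to $\gamma^{-1}\gamma'$, this shows that the fractions $a/c$ of distinct cosets $\gamma\Gamma_P$ with $|c|=T$ are $\gg T^{-2}$ apart. These cosets therefore form $\ll T^2$ orbits under $\Gamma_N$.

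Each such orbit contributes to the average of $E_P\phi$ over $gN_P/\Gamma_N$ an amount
\[
\ll\int_k\phi(g(ct,c))\,dt\asymp T^{-2}\int_{|y_2|=T}\phi(gy)\,dy .
\]
So this average is at most $\phi(ge_1)+C\|\phi\|_1$. Multiplying by $\phi(ge_1)$ and integrating over $G/\Gamma_P$ gives $\|E_P\phi\|_2^2\le\|\phi\|_2^2+C\|\phi\|_1^2$. \qed

\section{Proof of Main Theorems}\label{sec-main}

\subsection{Capacity and hitting probabilities}
Let $P\ne G$ be a rational parabolic subgroup.

\begin{lemma}\label{upper}
If $S\subset\cH_P$ is open, then $\mu\{E_P1_S>0\}\le\capa(S)$.
\end{lemma}

\begin{proof}
By exhaustion we may assume that $S$ is a finite union of orbits $o$ of a compact open subgroup. Consider the linear program which maximizes $\sum_o x_o$ over $x_o\ge0$, subject to
\[
\sum_{o\text{ above }o'}x_o\le\lambda_Q(o')\qquad\text{for all $Q\ne G$ and all orbits $o'\subset\cH_Q$ below $S$.}
\]
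Its value is at most $\capa(S)$. By duality there are functions $w^Q\ge0$ on the spaces $\cH_Q$ whose pull-backs have sum at least $1$ on $S$, and which satisfy $\sum_Q\int w^Q\le\capa(S)$. If $E_P1_S(x)>0$, then $\sum_QE_Qw^Q(x)\ge1$. Now integrate over $\Upsilon$.
\end{proof}

\begin{lemma}\label{lower}
Let $S\subset\cH_P$ and $\widehat S\subset G/\Gamma_P$ be Borel sets. Suppose that $\widehat S$ occupies a proportion $\theta(y)\ge\theta_0>0$ of the fibre over each $y\in S$. Let $Z$ be the image of $\widehat S$ in $\Upsilon$.
\begin{enumerate}
\item We have $\mu(Z)\gg_{\theta_0}\min(1,\capa(S))$.
\item If $\capa(S)=\infty$ and the preimage of $\widehat S$ in $G$ is right $N_R$-invariant for some maximal rational $R\supseteq P$, then $\mu(Z)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be as in the definition of $\capa(S)$, with $\int\phi=t\le1$. Let $\Psi$ be the sum of $1_{\widehat S}\,\phi/\theta$ over the fibres of $G/\Gamma_P\to\Upsilon$. Then $\Psi$ vanishes off $Z$, has integral $t$, and is at most $\theta_0^{-1}E_P\phi$. Since $\|\phi_Q\|_p\le t^{1/p}$ for all $Q$, Theorem \ref{rogers} gives $\|\Psi\|_p\ll t^{1/p}$. H\"older's inequality gives $\mu(Z)\gg t$, which proves (1).

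In case (2), subadditivity and compactness provide a point $g_0P\in G/P$ such that the part of $S$ above any neighbourhood of it has infinite capacity. Let $U_l$ be compact open subgroups shrinking to the identity. Choose $\phi_l$ as above with $t=1$, supported over $U_lg_0P$. The corresponding functions $\Psi_l$ are bounded in $L^p$. They have a weak limit point $\Psi_\infty$, which has integral $1$ and vanishes off $Z$.

Let $u\in g_0N_Rg_0^{-1}$ and $f\in C_c^\infty(\Upsilon)$. The measure $\Psi_l\mu$ is an average of uniform measures on compact orbits $gN_R\Gamma/\Gamma$, where $g\in vg_0P$ for some $v\in U_l$. Such a uniform measure is invariant under $vuv^{-1}$. For large $l$ we have $f(vuv^{-1}x)=f(ux)$ for all $v\in U_l$ and all $x$. Hence $f(x)$ and $f(ux)$ have the same integral against $\Psi_l$. So $\Psi_\infty$ is invariant under the unbounded group $g_0N_Rg_0^{-1}$. By ergodicity $\Psi_\infty=1$, and $\mu(Z)=1$.
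\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Write $U\Omega$ as a finite union of cosets $U\omega$. A \emph{cell} is a set $U\omega a$ with $a\in A_j^-$. The set $B_n^{(j)}$ is the union of the images in $\cH_{P_j}$ of those cells which map into $B_n$. We drop the index $j$ when it is fixed. Note that
\begin{equation}\label{cell}
\mu(U\omega a\Gamma)\le\lambda_P(U\omega aP^1)\asymp\delta_P(a),\qquad\sum_{a\in A^-}\delta_P(a)^\eta<\infty\quad\text{for all }\eta>0 .
\end{equation}

Put $Z_N=\bigcup_{n\ge N}f_n^{-1}B_n$. The images of the cells cover $\Upsilon$, so Lemma \ref{upper} gives $\mu(Z_N)\le c_N$.

Conjugation by $A^-$ does not expand $P$. So there is a neighbourhood $\mathcal U$ of the identity in $P^1$ with $a\mathcal Ua^{-1}\subset\omega^{-1}U\omega$ for all $a\in A^-$ and all $\omega$. Every cell is then stable under right multiplication by $\mathcal U$. Hence its image in $G/\Gamma_P$ occupies at least a fixed proportion $\theta_0$ of each fibre over $\cH_P$ that it meets. The same holds for any union of left translates of cells. Lemma \ref{lower}(1) gives $\mu(Z_N)\gg\min(1,c_N)$. Letting $N\to\infty$ proves the first assertion.

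Suppose $c_1=\infty$. Each $B_n^{(j)}$ has finite measure by \eqref{cell}, so $c_N=\infty$ for every $N$. For $\alpha\in\Pi$, let $R_\alpha\supseteq P$ be the maximal subgroup with $\Pi_{R_\alpha}=\Pi\setminus\{\alpha\}$. If $a\in A^-$ and $|\alpha(a)|$ is small enough, then $a$ conjugates a compact fundamental set for $\Gamma\cap N_{R_\alpha}$ into $\omega^{-1}U\omega$. In that case $U\omega a\Gamma_P$ is right $N_{R_\alpha}$-invariant. All but finitely many cells have this property for some $\alpha$.

By subadditivity, the capacity for $n\geq N$ remains infinite when we keep either only the cells with this property for one $j$ and one $\alpha$, or only one exceptional cell. In the first case $\mu(Z_N)=1$ by Lemma \ref{lower}(2). In the second case the $f_n$ involved form an unbounded set, and $\mu(Z_N)=1$ by \eqref{mixing}.
\end{proof}

\subsection{Necessity}
In Theorem \ref{main}, it is clear that (2) implies (1). To prove that (1) implies (3), we put the wandering condition in a dual form. For an open set $V\subset G/R$, let $\rho_n$ be the density with respect to $\nu$ of $(f_n^{-1})_*(\nu|_V)$.

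A result of Dor \cite[Proposition 2.2]{Dor} (see also \cite{Han}) applies to any non-negative integrable functions $\rho_n$ on a standard non-atomic probability space. It states that there are disjoint sets $S_n$ with $\int_{S_n}\rho_n\,d\nu\ge c$ for all $n$ if and only if
\begin{equation}\label{carleson}
\int\max_nt_n\rho_n\,d\nu\ge c\sum_nt_n\qquad\text{for all finitely supported }t_n\ge0 .
\end{equation}
Taking $V_n=V\cap f_nS_n$, we see that $\scF$ is wandering on $G/R$ if and only if, for every non-empty open $V$, \eqref{carleson} holds with some $c>0$.

\begin{proof}[Proof that (1) implies (3)]
Suppose that for some $R$ and $V$ there is no such $c$. We may shrink $V$ to an orbit of a compact open subgroup $U\subset K$. Since $G=KR$, we can identify $\cH_R$ with $G/R\times\Z$ so that $\lambda_R$ is a multiple of $\nu\otimes\vartheta^i$, where $0<\vartheta<1$. The group $G$ acts on the second coordinate by translations depending on the first, and $K$ does not change the second coordinate.

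For $j\ge0$ put $S(j)=V\times[j,\infty)$ and $B(j)=\{E_R1_{S(j)}>0\}$. The sets $B(j)$ are $U$-invariant and decreasing, and $\mu(B(j))\asymp\vartheta^j$ by Lemmas \ref{upper} and \ref{lower}. Their intersection is open and null, hence empty. So there is a UDL function $\Delta$ with $\{\Delta\ge s^j\}=B(j)$ for $j\ge0$.

The fibres of $f_n^{-1}S(j)$ over $G/R$ are half-lines or empty, so they are nested. Their masses are proportional to $\vartheta^j\rho_n$. Hence for any $I\subset\N$ and any $j_n\ge0$,
\begin{equation}\label{union}
\mu\Big(\bigcup_{n\in I}f_n^{-1}B(j_n)\Big)\le\lambda_R\Big(\bigcup_{n\in I}f_n^{-1}S(j_n)\Big)\asymp\int\max_{n\in I}\vartheta^{j_n}\rho_n\,d\nu .
\end{equation}

If \eqref{carleson} held for a tail of the sequence, it would hold for the whole sequence with a smaller $c$. So there are disjoint finite sets $I_l\subset\N$ and numbers $t_n>0$ with
\[
\sum_{n\in I_l}t_n=1,\qquad\int\max_{n\in I_l}t_n\rho_n\,d\nu\le2^{-l}.
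\]
For $n\in\bigcup I_l$ choose $j_n$ with $\vartheta t_n<\vartheta^{j_n}\le t_n$, and for other $n$ put $j_n=n$. Then $\sum\mu(B(j_n))=\infty$. But by \eqref{union} and the convergence case of the Borel--Cantelli lemma, almost every $x$ has $f_nx\in B(j_n)$ only finitely often. So (1) fails.
\end{proof}

\subsection{Sufficiency}
The wandering condition separates only a small part of each target. In higher rank we must control several projections at once, and the parts separated in different flag varieties need not meet. The following estimate, proved in \S\ref{sec-volume}, overcomes this difficulty.

\begin{proposition}\label{volume}
Let $R$ be a maximal rational parabolic subgroup, let $\scF$ be wandering on $G/R$, and let $\epsilon>0$. There is a constant $C$ with the following property. Let $H\subset\cH_R$ be a $K$-orbit, let $J\subset\N$ be finite and non-empty, and let $W$ be a Borel set with $\lambda_R(W\cap f_n^{-1}H)\ge\epsilon\lambda_R(H)$ for all $n\in J$. Then
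\[
|J|\le C(1+\log|J|)^C\,\frac{\lambda_R(W)}{\lambda_R(H)} .
\]
\end{proposition}

\begin{proof}[Proof that (3) implies (2)]
Let $B_n$ be $U$-invariant sets with $\sum\mu(B_n)=\infty$. We may assume $U\subset K$. By \eqref{cell} and the pigeonhole principle, there are $P=P_j$, $\omega$ and $\alpha\in\Pi$ such that
\begin{equation}\label{div}
\sum_a|J_a|\,\delta(a)=\infty,\qquad\text{where }J_a=\{n:U\omega a\Gamma\subset B_n\}.
\end{equation}
Here $\delta=\delta_P$, and $a$ runs over those elements of $A^-$ for which $|\alpha(a)|\le|\beta(a)|$ for all $\beta\in\Pi$. These elements satisfy $|\alpha(a)|\le\delta(a)^\eta$ for a fixed $\eta>0$.

A wandering sequence has no bounded infinite subsequence. So if some $J_a$ is infinite, we are done by \eqref{mixing}. Otherwise, cut each $J_a$ with more than $\delta(a)^{-1}$ elements down to exactly $\delta(a)^{-1}$ elements. The series \eqref{div} still diverges.

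Apply the wandering condition to $V=U\omega R_\alpha/R_\alpha$. We obtain sets $V_n\subset V$ with $\nu(V_n)\ge c$ and with the $f_n^{-1}V_n$ disjoint. Put $\epsilon=c/(2|\Pi|[K:U])$.

For each maximal $R\supseteq P$, let $H_a^R=K\omega aR^1\subset\cH_R$. Let $W_a^R$ be the set of points lying in more than $\delta(a)^{-\eta/2}$ of the sets $f_n^{-1}H_a^R$, $n\in J_a$. Then
\[
\lambda_R(W_a^R)\le\delta(a)^{\eta/2}|J_a|\,\lambda_R(H_a^R).
\]
Call $n\in J_a$ \emph{bad} if, for some $R$, the set $W_a^R$ occupies a proportion at least $\epsilon$ of $f_n^{-1}H_a^R$. By Proposition \ref{volume}, the number of bad indices is
\[
\ll\delta(a)^{\eta/2}\big(1+\log\delta(a)^{-1}\big)^C|J_a| .
\]
This is at most $|J_a|/2$ for all but finitely many $a$. So \eqref{div} still holds after we delete the bad indices.

For each remaining pair $(n,a)$, let $S_{n,a}$ consist of the points of $f_n^{-1}U\omega aP^1\subset\cH_P$ which lie above $f_n^{-1}V_n$ and do not lie above any $W_a^R$. Equivariant maps between $U$-orbits preserve normalized measure. Hence $S_{n,a}$ occupies a proportion at least $c-|\Pi|[K:U]\epsilon=c/2$ of $f_n^{-1}U\omega aP^1$. The function
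\[
\phi=\sum_{n,a}1_{S_{n,a}}
\]
therefore has infinite integral, and it vanishes off $\bigcup f_n^{-1}B_n^{(j)}$. We claim that $\phi_Q$ is bounded for every $Q\ne G$. Given this, $c_1=\infty$, and Theorem \ref{test} completes the proof.

The function $(1_{S_{n,a}})_Q$ vanishes off the image of $S_{n,a}$, and it is at most
\[
\frac{\lambda_P(U\omega aP^1)}{\lambda_Q(U\omega aQ^1)}\ll\frac{\delta_P(a)}{\delta_Q(a)}\le\prod_{\beta\in\Pi_Q}|\beta(a)| .
\]
Fix $y\in\cH_Q$. There are two cases.

Suppose $\alpha\notin\Pi_Q$, so that $Q\subseteq R_\alpha$. Since the $f_n^{-1}V_n$ are disjoint, only one $n$ contributes to $\phi_Q(y)$. The relation $y\in f_n^{-1}U\omega aQ^1$ then determines the image of $a$ in $\Lambda_Q$, because compact subgroups of $Q$ lie in $Q^1$. This image and the numbers $|\beta(a)|$, $\beta\in\Pi_Q$, determine $a$. Summing geometric series gives $\phi_Q(y)\ll1$.

Suppose $\alpha\in\Pi_Q$, and choose a maximal $R\supseteq Q$. By the definition of $W_a^R$, for each $a$ at most $\delta(a)^{-\eta/2}$ indices $n$ contribute. Each contributes $\ll|\alpha(a)|\le\delta(a)^\eta$. So $\phi_Q(y)\ll\sum_a\delta(a)^{\eta/2}\ll1$.
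\end{proof}

\section{Volume estimates for cones}\label{sec-volume}

In this section we prove Proposition \ref{volume}.

\subsection{The highest weight cone}
We now use the root system of $\mathbb G$ over $k$. After conjugation, $R$ contains the standard Borel subgroup $B_0$. Let $I$ be the set of simple roots outside the Levi subgroup of $R$, and let $\chi$ be the sum of the corresponding fundamental weights. Since $R$ is maximal rational, $I$ consists of one copy, in each simple factor of $G$, of a single Galois orbit of vertices of the Dynkin diagram. The sum of the roots of $N_R$ is a Galois invariant character of $R$. Hence $\delta_R=|\chi|^e$ for some $e>0$.

Let $\cV=k^d$ be the irreducible representation with highest weight $\chi$. Give it the $K$-invariant sup norm coming from its $\fs$-structure, and let $v_0$ be a highest weight vector of norm one. In this section $\|g\|$ is the operator norm on $\cV$. Put
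\[
\cC=Gv_0=k^\times Kv_0,\qquad H=Kv_0=\{v\in\cC:\|v\|=1\}.
\]
Then $\cH_R=\cC/O^\times$. We lift $\lambda_R$ to a measure $\lambda$ on $\cC$ invariant under $G$ and $O^\times$, and normalize it by $\lambda(H)=1$. It satisfies $\lambda(tS)=|t|^e\lambda(S)$. By scaling, it suffices to prove Proposition \ref{volume} for this $H$ and for $O^\times$-invariant sets $W\subset\cC$.

Let $\alpha_1,\dots,\alpha_l$ be the simple roots in a reduced word for the longest element of the Weyl group. Let $y_i(t)$ be the image of $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ in the copy of $\SL_2$ attached to $\alpha_i$. Since $\langle\chi,\alpha_i^\vee\rangle$ is $0$ or $1$, we have
\begin{equation}\label{line}
y_i(t)v_0=v_0\quad(\alpha_i\notin I),\qquad y_i(t)v_0=y_i(0)v_0+tv_0\quad(\alpha_i\in I).
\end{equation}

For $\mathbf t\in O^l$ put $y(\mathbf t)=y_1(t_1)\cdots y_l(t_l)$. The map $\mathbf t\mapsto y(\mathbf t)B_0$ is the usual parametrization of the flags whose reduction lies in the big cell. It carries Haar measure to the normalized restriction of the $K$-invariant measure. Its image is invariant under $K_1=\ker(K\to\mathbb G(\fs))$. Thus, for an $O^\times$-invariant Borel set $S\subset H$, the function on $K$ given by
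\begin{equation}\label{chart}
u\mapsto\operatorname{vol}\{\mathbf t\in O^l:uy(\mathbf t)v_0\in S\}\quad\text{is right $K_1$-invariant, with mean $\lambda(S)$.}
\end{equation}

\begin{lemma}\label{sublevel}
There is $\kappa_0>0$ such that $\lambda\{v\in H:\|gv\|\le r\|g\|\}\ll r^{\kappa_0}$ for all $g\in G$ and $r>0$. In particular, $\lambda(H\cap g^{-1}H)\ll\|g\|^{-\kappa_0}$.
\end{lemma}

\begin{proof}
We have $\|gv\|\ge\|g\|\,|\xi(v)|$ for some linear form $\xi$ of norm one. The polynomials $\xi(uy(\mathbf t)v_0)$ have bounded degree. They are non-zero, because the big cell is Zariski dense and $\cV$ is irreducible. By compactness in $\xi$ and $u$, their suprema on $O^l$ are bounded below. Such polynomials are at most $r$ in absolute value on a set of measure $\ll r^{\kappa_0}$; this is the $(C,\alpha)$-good property of polynomials \cite{KT}. Now apply \eqref{chart}.
\end{proof}

\subsection{The Kakeya inequality}
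Salvatore proved the following by adapting the polynomial method of Arsovski \cite{Ars}.

\begin{theorem}[{\cite[Theorem 5]{Sal}}]\label{kakeya}
Let $\cR=O/X^{-\ell}O$, $E\subset\cR^n$ and $\epsilon'>0$. Consider the primitive vectors $w\in\cR^n$ for which some line $w'+\cR w$ contains at least $\epsilon's^\ell$ points of $E$. Their number is $\ll_{n,s,\epsilon'}\ell^{n+1}|E|$.
\end{theorem}

For $Y\subset\cR^d$, let $Y^+$ consist of $Y$ together with all $v\in\cR^d$ such that, for some $v'$, we have $v'+tv\in Y$ for at least $\epsilon's^\ell$ values of $t\in\cR$. Apply Theorem \ref{kakeya} to $E=\cR\times Y$ and the unit multiples of the vectors $(1,v)$. This gives
\begin{equation}\label{plus}
|Y^+|\ll_{\epsilon'}\ell^{d+2}|Y| .
\end{equation}

\subsection{Proof of Proposition \ref{volume}}
Put $g_n=f_n^{-1}$, and define a pseudometric on $\N$ by
\[
\operatorname{dist}(m,n)=\log_s\max\big(\|g_m^{-1}g_n\|,\|g_n^{-1}g_m\|\big).
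\]
Constants may depend on $\epsilon$ and $\scF$. Call the finitely many sets $O^\times uK_1v_0$, $u\in K$, \emph{discs}. They are the preimages in $H$ of the $K_1$-orbits in $G/R$. Since $\scF$ is wandering, there is $c>0$ such that
\begin{equation}\label{discs}
\lambda\Big(\bigcup_{n\in J'}g_nV\cap\cC'\Big)\ge\frac c2|J'|
\end{equation}
for every disc $V$, every finite $J'\subset\N$, and every Borel set $\cC'$ with $\lambda(g_nH\setminus\cC')\le c/2$ for all $n\in J'$.

\medskip\noindent\emph{Step 1. If $J$ has diameter at most $D$, where $D\geq1$ is an integer, then $|J|\ll D^C\lambda(W)$.}

Translating $W$ and all the $g_n$ by one element, we may assume $\|g_n^{\pm1}\|\le s^D$ for $n\in J$. This does not affect \eqref{discs}. At the cost of a factor $D+1$, we may also assume that $\|g_n\|=s^j$ for all $n\in J$, where $0\le j\le D$. By Lemma \ref{sublevel} there is an integer $q\geq0$, depending only on $\epsilon$ and $c$, such that
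\[
\cC'=\{v\in\cC:s^{j-q}\le\|v\|\le s^j\}\quad\text{satisfies}\quad\lambda(g_nH\setminus\cC')\le\tfrac12\min(\epsilon,c).
\]

Put $r=s^{-D-q-1}$. An \emph{atom} is a non-empty intersection of $\cC'$ with a closed ball of radius $r$. Since $\|g_n^{-1}\|r<1$, each $g_nH\cap\cC'$ is a union of atoms.

All atoms have comparable measure. Indeed, let $\varphi(\varrho)=\lambda\{v\in\cC:\|v-v_0\|\le\varrho\}$. An atom whose vectors have norm $s^i$ has measure $s^{ie}\varphi(rs^{-i})$. Moreover, $\varphi(s\varrho)\le s^d\varphi(\varrho)$ when $s\varrho<1$, because $K$ is transitive on $H$. As $i$ takes only $q+1$ consecutive values, every atom has measure $\asymp\mathfrak a$ for a single number $\mathfrak a$.

We regard atoms as elements of the finite module
\[
\{\|v\|\le s^j\}\big/\{\|v\|\le r\}\cong\cR^d,\qquad\ell=j+D+q+1\ll D .
\]
We say that a vector lies in a subset of this module if its class does. Let $Y$ be the set of atoms in which $W$ has density at least $\epsilon/4$. Then $Y$ is $O^\times$-invariant and $\mathfrak a|Y|\ll\lambda(W)$. Since $\lambda(W\cap g_nH\cap\cC')\ge\epsilon/2$, the atoms of $Y$ cover a part of $g_nH$ of measure at least $\epsilon/4$.

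Take $\epsilon'=\epsilon/(8l)$, and define $Y_l=Y$ and $Y_{i-1}=Y_i^+$. These sets are $O^\times$-invariant, and $|Y_0|\ll D^{l(d+2)}|Y|$ by \eqref{plus}. We claim that for each $n\in J$ there is a disc $V$ such that $g_nV$ lies in $Y_0$.

For $u\in K$ and $0\le i\le l$, put
\[
\pi_i(u)=\operatorname{vol}\{(t_1,\dots,t_i)\in O^i:\ g_nu\,y_1(t_1)\cdots y_i(t_i)v_0\in Y_i\}.
\]
Fix $t_1,\dots,t_{i-1}$ and write $g=g_nu\,y_1(t_1)\cdots y_{i-1}(t_{i-1})$. By \eqref{line}, the point $gy_i(t)v_0$ either equals $gv_0$ for all $t$, or moves along a line with direction $gv_0$. So if $gv_0\notin Y_{i-1}$, this point lies in $Y_i$ only for a set of $t$ of measure less than $\epsilon'$. Hence $\pi_{i-1}(u)\ge\pi_i(u)-\epsilon'$.

By \eqref{chart}, $\pi_l\ge\epsilon/4$ on some coset of $K_1$. On that coset $\pi_0(u)>0$, which means that $g_nuv_0\in Y_0$. This proves the claim.

A fixed proportion of the indices in $J$ share the same disc. So \eqref{discs} gives
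\[
|J|\ll\mathfrak a|Y_0|\ll D^{l(d+2)}\mathfrak a|Y|\ll D^{l(d+2)}\lambda(W).
\]

\medskip\noindent\emph{Step 2. The general case.}

Since $\lambda(W)\ge\epsilon$, we may assume that $|J|$ is large. Put $D=\lceil3\kappa_0^{-1}\log_s|J|\rceil$. We split $J$ by the ball growing procedure of \cite{Awe}. Pick a remaining index, and let $J(i)$ be the set of remaining indices within distance $iD$ of it. Take the least $i\ge0$ with $|J(i+1)|\le2|J(i)|$; then $i\le\log_2|J|$. Declare $J(i)$ a cluster, remove $J(i+1)$, and repeat.

The clusters contain at least half of $J$. They have diameter $\ll\log^2|J|$, and they are more than $D$ apart. By Lemma \ref{sublevel}, $\lambda(g_mH\cap g_nH)\ll|J|^{-3}$ when $m$ and $n$ lie in different clusters. Apply Step 1 to each cluster $J'$ and the set $W\cap\bigcup_{n\in J'}g_nH$. Adding the results and subtracting the overlaps, we obtain
\[
\lambda(W)\ge c'|J|(\log|J|)^{-2C}-C'|J|^{-1}
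\]
with positive constants $c'$ and $C'$. This proves the proposition. \qed

\section{Wandering sequences}\label{sec-examples}

\subsection{Examples}
We first check that Theorem \ref{main} contains Theorem \ref{AGP} in our setting.

\begin{corollary}
There is $\beta>0$, depending only on $G$ and the chosen norm, such that \eqref{ED} for this one exponent implies conditions (1)--(3) of Theorem \ref{main}.
\end{corollary}

\begin{proof}
In the notation of \S\ref{sec-volume}, the density of $g^{-1}_*\nu$ at the image of $v\in H$ is $\|gv\|^{-e}$. Split $H$ according to whether $\|gv\|\le\|g\|^{1/2}$. Lemma \ref{sublevel} and the Cauchy--Schwarz inequality give, for $g=f_nf_m^{-1}$,
\[
\int\sqrt{\rho_m\rho_n}\,d\nu\le\int_H\|gv\|^{-e/2}d\lambda\ll\|g\|^{-e/4}+\|g\|^{-\kappa_0/4}.
\]
Since $\chi$ is non-trivial on every simple factor, the norm on $\cV$ dominates a power of the norm in \eqref{ED}. So for a suitable $\beta$, \eqref{ED} implies that the symmetric matrix $(\int\sqrt{\rho_m\rho_n}\,d\nu)$ has bounded row sums. It is then bounded on $\ell^2$, and
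\[
\nu(V)\sum t_n\le\int\big(\max_n t_n\rho_n\big)^{1/2}\sum_n(t_n\rho_n)^{1/2}\,d\nu\ll\Big(\int\max_n t_n\rho_n\,d\nu\Big)^{1/2}\Big(\sum t_n\Big)^{1/2}.
\]
This is \eqref{carleson}.
\end{proof}

\begin{corollary}
Let $\scF$ enumerate, in any order, an infinite discrete subgroup of $G$. Suppose that for each maximal rational $R$ this subgroup acts properly discontinuously on a dense open subset of $G/R$. Then conditions (1)--(3) hold. This applies to every infinite discrete subgroup of a root subgroup of $\mathbb G$.
\end{corollary}

\begin{proof}
Every non-empty open set contains a non-empty compact open set $V$ whose translates have bounded overlap. For this $V$ we have $\max t_n\rho_n\gg\sum t_n\rho_n$, which gives \eqref{carleson}.

In each simple factor, $N_R$ contains the highest root of each length. So every root subgroup is conjugate into the opposite unipotent radical, which acts simply transitively on the big cell of $G/R$.
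\end{proof}

The group of $\fs[X]$-points of a root subgroup does not satisfy \eqref{ED} for small $\beta$, so it is not covered by Theorem \ref{AGP}.

It is not enough to test (3) on one flag variety. Let $\Gamma=\SL_3(\fs[X])$, and let $\scF$ enumerate the matrices $1+aE_{13}+bE_{23}$ with $a,b\in\fs[X]$. They act by translations on an affine chart of the projective plane, so $\scF$ is wandering there. However, the $\asymp T^2$ matrices with $|a|,|b|\le T$ move the unit ball of the dual space into one box of volume $\asymp T$. By \eqref{union}, inequality \eqref{carleson} fails on the dual plane. So the Borel--Cantelli law fails for some UDL function.

\subsection{A brief survey of related work}\label{survey}
Logarithm laws for trees were proved by Hersonsky and Paulin \cite{HP}, and for strong unstable foliations by Athreya and Paulin \cite{AP}. For real groups, exponential divergence was dispensed with for various unipotent flows in \cite{AM,KeMo}. Kelmer and Yu \cite{KY} proved logarithm laws for general one-parameter flows. They also proved Borel--Cantelli lemmas for spherical targets along flows with summable decay of matrix coefficients. These results give sufficient conditions for particular kinds of sequences.

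Second moment estimates in the spirit of \cite{Rog} are known for symplectic lattices \cite{KYsymp} and for light cones \cite{KYcone,KYrev}. Pfitscher \cite{Pf} studies the integrability of Siegel transforms on real flag varieties. Pfitscher and Yu \cite{PY} prove moment estimates and a counting theorem for Grassmannians. Theorem \ref{rogers} allows any rational parabolic subgroup and any non-negative function, at the price of an exponent close to $1$.

\section{Concluding remarks}

Our method also gives the analogue of a theorem of Schmidt \cite{Sch} for the cones $\cH_R$. Let $R$ be a maximal rational parabolic subgroup and let $S\subset\cH_R$ be any Borel set. Then $E_R1_S$ is finite almost everywhere if $\lambda_R(S)<\infty$, and infinite almost everywhere otherwise. The first statement follows by integration. For the second, apply Lemma \ref{lower}(2) to the complement in $S$ of any compact set, taking for $\widehat S$ its full preimage.

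For exponentially divergent sequences, \cite[Theorem 1.7]{AGP} also describes the growth of the number of visits to the targets. Theorem \ref{main} concerns only whether this number is infinite. We have not determined for which sequences the asymptotic formula holds.

\end{document}
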